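# Square and contract: a short proof that SDD systems can be solved in near-linear work and low depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blelloch, Gupta, Koutis, Miller, Peng and Tangwongsan showed that symmetric diagonally dominant (SDD) systems can be solved in near-linear work and depth $O(m^{1/3+\theta}\log(1/\varepsilon))$. We give a short proof, with polylogarithmic depth and no dependence on the condition number. The algorithm only samples walks of length at most two and contracts stars. Its preconditioner is one explicit sum, analysed by Cauchy–Schwarz. Apart from standard parallel primitives, the only result used without proof is the matrix Chernoff bound.

## 1. Introduction

A symmetric matrix $A$ is SDD if $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for all $i$. Write $A^+$ for its pseudoinverse and $\|x\|_A^2=x^\top Ax$. We use the usual randomized PRAM with exact real arithmetic. Zero rows can be discarded, so we assume that $A$ has at least as many nonzeros as rows.

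**Theorem 1.** *Fix $c>0$. There is a randomized algorithm that, given an $n\times n$ SDD matrix $A$ with $m\ge n\ge2$ nonzeros, any vector $b$, and $0<\varepsilon\le 1/2$, returns a vector $\tilde x$ satisfying*
$$\|\tilde x-A^+b\|_A\le\varepsilon\,\|A^+b\|_A$$
*with probability at least $1-n^{-c}$. It uses $O(m\log^{13}n\,\log\frac1\varepsilon)$ work and $O(\log^7 n\,\log\frac1\varepsilon)$ depth.*

Since $\log^7n=O(m^{1/3})$, this contains the main theorem of Blelloch et al. [1, Theorem 1.1] for every $\theta>0$. The matrix may be singular, and its entries may have arbitrary magnitudes.

### Previous proofs

The proof in [1] uses low-diameter decompositions, low-stretch subgraphs, incremental sparsification and recursive Chebyshev iteration.

Peng and Spielman [2] obtained polylogarithmic depth by repeated squaring. They call a spectral sparsification algorithm after every squaring, and their bounds involve the logarithm of the condition number. Simpler parallel sparsifiers were later given by Koutis [3] and by Baumann and Zöcklein [4]. The elimination-based solvers of Kyng, Lee, Peng, Sachdeva and Spielman [5] and of Baumann and Kyng [6] also call a sparsifier.

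The simplest previous proof we know is that of Sachdeva and Zhao [7], which builds on the sequential solver of Kyng and Sachdeva [8]. It needs no sparsifier and achieves $O(m\log^3n\log\log n\log\frac1\varepsilon)$ work and $O(\log^2n\log\log n\log\frac1\varepsilon)$ depth.

### What is new

Our contribution is a simpler algorithm and proof. Our logarithmic factors are larger than those of [7]. We return to repeated squaring and make two observations.

1. **Lazy squaring needs no separate sparsifier.** Effective resistance bounds for one graph give bounds for the next by an explicit formula. Up to sampling error, their weighted sum grows only additively, by at most $n$ per step. The trivial bounds for the input graph therefore suffice for the whole computation.
2. **Contraction removes the condition number.** After $O(\log n)$ squarings, all weighted degrees have shrunk by a polynomial factor. Merging vertices into their formerly heaviest neighbours then costs almost nothing. After $O(\log n)$ such phases no edges remain, whatever the weights.

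Both [7] and our proof use edge splitting, the triangle inequality for resistances, matrix concentration and Richardson iteration. The remaining ingredients compare as follows.

| Task | Sachdeva–Zhao [7] | This paper |
|---|---|---|
| Choose vertices to remove | Find a large 5-diagonally-dominant subset | Heaviest neighbour and one coin per vertex |
| Form the next graph | Expand a Schur complement over walks of every length, and bound the sampled lengths | Sample walks of length at most two |
| Precondition | Block Cholesky factorization, an inner Jacobi solver, and a lemma on substituting it into the factorization | One explicit sum, inverting only diagonal matrices |

Several ideas are borrowed. Sampling an edge and extending it to a walk is due to Cheng et al. [9] and Jindal et al. [10]; the latter obtain resistance estimates from a separate algorithm. Splitting edges and maintaining small leverage scores through the triangle inequality comes from [8]. The coin-flipping contraction is Reif's random mate [11]. The form of the preconditioner and the two inequalities used to analyse it follow classical multilevel theory [12, 13].

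## 2. Preliminaries

Until the last part of Section 5, the matrix is a graph Laplacian. All graphs are multigraphs with positive edge weights $w_e$ on one fixed set of $n$ vertices. Isolated vertices are allowed. Loops are deleted as soon as they appear.

Let $W_{uv}$ be the total weight between $u$ and $v$. Put $d_v=\sum_uW_{uv}$, $D=\operatorname{diag}(d_v)$ and $L=D-W$. Then
$$\|y\|_L^2=\sum_{e=uv}w_e(y_u-y_v)^2\le2\|y\|_D^2. \tag{1}$$

The *effective resistance* $R_L(u,v)$ is the least $r\ge 0$ such that $(y_u-y_v)^2\le r\|y\|_L^2$ for all $y$, and is $\infty$ if there is no such $r$. We recall the proof of a standard fact.

**Triangle inequality.** $R_L(u,z)\le R_L(u,v)+R_L(v,z)$.

*Proof.* Assume the right side is finite. Given $y$, shift it and change its sign so that $y_v=0$ and $y_u\ge y_z$. Put $y'=\max(y,0)$ and $y''=\max(-y,0)$. Comparing edge by edge gives $\|y'\|_L^2+\|y''\|_L^2\le\|y\|_L^2$. Hence
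$$y_u-y_z\le y'_u+y''_z\le\sqrt{R_L(u,v)}\,\|y'\|_L+\sqrt{R_L(v,z)}\,\|y''\|_L\le\sqrt{R_L(u,v)+R_L(v,z)}\,\|y\|_L.\qquad\square$$

**Matrix Chernoff bound** (Tropp [14]). *Let $Y_1,\dots,Y_M$ be independent random positive semidefinite $n\times n$ matrices, and let $K=\mathbb E\sum_iY_i$. Suppose that always $Y_i\preceq K/k$. Then for $0<\delta\le1$, with probability at least $1-2n\exp(-k\delta^2/12)$,*
$$(1+\delta)^{-1}K\preceq\sum_iY_i\preceq(1+\delta)K.$$

This is Theorem 1.1 of [14] with relative error $\delta/2$, applied to $K^{-1/2}Y_iK^{-1/2}$ on the range of $K$.

## 3. The construction

Let $s$ be the least positive integer such that, with $T=s(s+1)$,
$$8nT^2(3/4)^s\le n^{-c}. \tag{2}$$
Then $2\le s=O(\log n)$. Put
$$\delta=\frac1{2T},\qquad\gamma=1+\delta,\qquad k=\frac{12s}{\delta^2}=48sT^2.$$
Note that $\gamma\le9/8$ and $\gamma^T\le2$.

**Squaring a graph.** For each edge $e=uv$ set
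$$r_e=\frac1{kw_e}+\frac1{d_u}+\frac1{d_v}.$$
Let $\Phi=\sum_ew_er_e$ and $M=\lceil\gamma k\Phi\rceil$. The new graph consists of $M$ independent edges, each generated as follows.

- Choose an edge $e$ with probability $w_er_e/\Phi$.
- With probability $1/3$, let $p$ be the one-edge walk $e$, and put $r_p=r_e$.
- Otherwise choose an endpoint $v$ of $e$ uniformly, and then an edge $f$ at $v$ with probability $w_f/d_v$. Let $p$ be the walk $ef$ with middle vertex $v$, and put $r_p=r_e+r_f$.
- Output an edge of weight $\Phi/(Mr_p)$ between the ends of $p$.

The *transfer matrix* of this step is $P=I-\frac13D^+L$, where $D$ and $L$ belong to the old graph. An edgeless graph is left unchanged.

**The chain.** Form $G_0$ by splitting each input edge into $k$ parallel edges of equal weight. This does not change the Laplacian. Then run the following phase $s$ times.

1. **Choose.** Every non-isolated vertex $v$ flips a fair coin and picks a neighbour $u$ maximizing $W_{vu}$. If $v$ has tails and $u$ has heads, set $\pi(v)=u$. For all other vertices set $\pi(v)=v$.
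2. **Square** the graph $s$ times.
3. **Contract.** Replace every edge $uv$ by an edge $\pi(u)\pi(v)$ of the same weight. The transfer matrix of this step is given by $(Py)_v=y_{\pi(v)}$.

There are $T$ squarings and contractions in total. For $0\le t<T$, step $t$ turns $G_t$ into $G_{t+1}$ and has transfer matrix $P_t$. Let $L_t$ and $D_t$ be the Laplacian and degree matrix of $G_t$.

**The preconditioner.** With $Q_0=I$ and $Q_t=P_0P_1\cdots P_{t-1}$, define
$$Z=\sum_{t=0}^{T-1}Q_tD_t^+Q_t^\top .$$

## 4. Analysis

Call a graph *fine* if $R_L(u,v)\le1/(kw_e)$ for every edge $e=uv$. The graph $G_0$ is fine, because each of its edges is one of $k$ equal parallel copies.

**Lemma 2 (one squaring).** *Square a fine graph with matrices $L,D$, and let $L',D'$ be the matrices of the result. With probability at least $1-2n\exp(-s)$, the result is fine, $D'\preceq\frac34D$, and for all $y$,*
$$\gamma^{-1}\bigl(\|Py\|_L^2+\|y-Py\|_D^2\bigr)\le\|y\|_{L'}^2\le\gamma\|y\|_L^2. \tag{3}$$

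*Proof.* We show that $L'$ approximates the lazy square
$$K=L-\tfrac13LD^+L=\tfrac13L+\tfrac13(D-WD^+W).$$

*The expectation of $L'$ is $K$.* For a non-isolated vertex $v$, summing over unordered pairs of distinct edges $e=vu$ and $f=vz$ gives
$$\sum_{\{e,f\}}\frac{w_ew_f}{d_v}(y_u-y_z)^2=\sum_{e=vu}w_ey_u^2-\frac{(Wy)_v^2}{d_v}.$$
Summed over $v$, the right side equals $y^\top(D-WD^+W)y$. So $K$ is the Laplacian of a graph with an edge between the ends of each of the following walks $p$:

- each edge $e$, with weight $a_p=w_e/3$;
- each pair $\{e,f\}$ of distinct edges at a middle vertex $v$, with weight $a_p=w_ew_f/(3d_v)$.

The sampler picks such a walk with probability $a_pr_p/\Phi$. This is immediate for a one-edge walk. For a two-edge walk the probability is
$$\frac{w_er_e}{\Phi}\cdot\frac13\cdot\frac{w_f}{d_v}+\frac{w_fr_f}{\Phi}\cdot\frac13\cdot\frac{w_e}{d_v}=\frac{a_pr_p}{\Phi}.$$
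The only other outcome, $f=e$, produces a loop and contributes nothing. The output weight is $\Phi/(Mr_p)$, so the Laplacian $Y_i$ of the $i$-th sample has expectation $K/M$.

*An energy inequality.* Put $g=D^+Ly$. Then $Py=y-g/3$ and $y^\top Lg=\|g\|_D^2$. By (1),
$$
\begin{aligned}
\|Py\|_L^2+\|y-Py\|_D^2&=\|y\|_L^2-\tfrac23\|g\|_D^2+\tfrac19\|g\|_L^2+\tfrac19\|g\|_D^2\\
&\le\|y\|_L^2-\tfrac13\|g\|_D^2=\|y\|_K^2 .
\end{aligned}\tag{4}
$$

*Each sample is small.* Let $e=uv$ be an edge of the old graph and put $h=y-Py$. By fineness, Cauchy–Schwarz and (4),
$$|y_u-y_v|\le\frac{\|Py\|_L}{\sqrt{kw_e}}+|h_u|+|h_v|\le\sqrt{r_e}\,\bigl(\|Py\|_L^2+d_uh_u^2+d_vh_v^2\bigr)^{1/2}\le\sqrt{r_e}\,\|y\|_K .$$
Thus $R_K(u,v)\le r_e$. By the triangle inequality, the resistance in $K$ between the ends of any sampled walk $p$ is at most $r_p$. Therefore
$$Y_i\preceq\frac{\Phi}{M}K\preceq\frac{K}{\gamma k}.$$

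*Conclusion.* By the matrix Chernoff bound, $\gamma^{-1}K\preceq L'\preceq\gamma K$ with probability at least $1-2n\exp(-s)$. Suppose this holds. Then $Y_i\preceq L'/k$ for all $i$, which says that the new graph is fine. Its degrees satisfy
$$d'_v=L'_{vv}\le\gamma K_{vv}\le\tfrac23\gamma d_v\le\tfrac34d_v.$$
Finally, (3) follows from (4) and $K\preceq L$. $\square$

From now on, $L=L_0$ denotes the input Laplacian.

**Lemma 3 (the chain).** *With probability at least $1-n^{-c}$, we have $L_T=0$ and, for all $y$,*
$$\|Q_ty\|_L\le2\|y\|_{L_t}\qquad(0\le t\le T), \tag{5}$$
$$\|y-P_ty\|_{D_t}\le2\|y\|_L\qquad(0\le t<T). \tag{6}$$

*Proof.* A vertex that is isolated at the start of a phase stays isolated. Any other vertex has $\pi(v)\ne v$ with probability $1/4$. In that case it is outside the image of $\pi$, so the contraction isolates it. Hence $\Pr[L_T\ne0]\le n(3/4)^s$.

If step $t$ is a contraction, then
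$$\|y\|_{L_{t+1}}=\|P_ty\|_{L_t}. \tag{7}$$
Contraction preserves fineness: if $G_t$ is fine, each of its edges $e=uv$ satisfies
$$kw_e(y_{\pi(u)}-y_{\pi(v)})^2\le\|P_ty\|_{L_t}^2=\|y\|_{L_{t+1}}^2.$$
We may therefore apply Lemma 2 to each squaring in turn, conditioned on the success of the earlier ones. The total failure probability is at most $n(3/4)^s+2nT\exp(-s)$, which is at most $n^{-c}$ by (2). Assume no failure occurs.

By (3) and (7), every step satisfies $\|P_ty\|_{L_t}\le\gamma\|y\|_{L_{t+1}}$. Composing these inequalities gives (5).

For (6), first consider a contraction step $t$. Its map $\pi$ was chosen in $G_j$, where $j=t-s$. In that graph, each vertex with $\pi(v)\neq v$ has $d_v\le nW_{v,\pi(v)}$. The corresponding pairs $\{v,\pi(v)\}$ are distinct, since $v$ is the member with tails. Thus $\|y-P_ty\|_{D_j}^2\le n\|y\|_{L_j}^2$. The $s$ squarings give $D_t\preceq(3/4)^sD_j$, so (1) and (2) yield
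$$\|y-P_ty\|_{L_t}^2\le2\|y-P_ty\|_{D_t}^2\le2n(3/4)^s\|y\|_{L_j}^2\le\delta^2\|y\|_{L_j}^2. \tag{8}$$

By (7) and (8), a contraction satisfies $\|y\|_{L_{t+1}}\le\|y\|_{L_t}+\delta\|y\|_{L_j}$. By (3), a squaring satisfies $\|y\|_{L_{t+1}}\le\gamma\|y\|_{L_t}$. Induction gives
$$\|y\|_{L_t}\le\gamma^t\|y\|_L\qquad\text{for all }t.$$
Substituting this into (3) for a squaring, or into (8) for a contraction, gives $\|y-P_ty\|_{D_t}\le\gamma^{t+1}\|y\|_L$. This proves (6). $\square$

**Lemma 4 (the preconditioner).** *If the conclusions of Lemma 3 hold, then*
$$\frac1{4T}\,L\preceq LZL\preceq8T\,L.$$

*Proof.* Both $L$ and $LZL$ vanish on $\ker L$, so it suffices to consider $x$ with $\|x\|_L=1$. Put $b_t=Q_t^\top Lx$ and $\beta_t=\|b_t\|_{D_t^+}$. Then $x^\top LZLx=\sum_{t<T}\beta_t^2$. By Cauchy–Schwarz and (5), for all $y$,
$$|b_t^\top y|=|x^\top LQ_ty|\le\|Q_ty\|_L\le2\|y\|_{L_t}. \tag{9}$$

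Taking $y=D_t^+b_t$ and using (1) gives $\beta_t^2\le2\sqrt2\,\beta_t$. So $\beta_t^2\le8$, which proves the upper bound.

By (9), $b_t$ vanishes at the isolated vertices of $G_t$. Hence $b_t^\top y\le\beta_t\|y\|_{D_t}$ for all $y$, and $b_T=0$. Since $b_{t+1}=P_t^\top b_t$, telescoping and (6) give
$$1=(b_0-b_T)^\top x=\sum_{t<T}b_t^\top(x-P_tx)\le2\sum_{t<T}\beta_t\le2\Bigl(T\sum_{t<T}\beta_t^2\Bigr)^{1/2}.$$
This proves the lower bound. $\square$

## 5. Proof of Theorem 1

**Solving a Laplacian system.** Let $L$ be the Laplacian of a graph with $n$ vertices and at most $m$ edges, where $n/2\le m\le n^2$. Subtract from $b$ its mean on each connected component. This leaves $x^*=L^+b$ unchanged and ensures $Lx^*=b$. Starting from $x=0$, repeat the Richardson step
$$x\leftarrow x+\frac1{8T}Z(b-Lx).$$

Each step multiplies $L^{1/2}(x^*-x)$ by the symmetric matrix $I-\frac1{8T}L^{1/2}ZL^{1/2}$. By Lemma 4, its eigenvalues on the range of $L$ lie in $[0,\,1-1/(32T^2)]$. Therefore $\|x-x^*\|_L\le\varepsilon\|x^*\|_L$ after
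$$\lceil32T^2\ln(1/\varepsilon)\rceil=O(\log^4n\,\log(1/\varepsilon))$$
steps.

**Work and depth.** Let $m_t$ be the number of edges of $G_t$, so $m_0\le km$. Contraction does not increase this number. In a squaring, each non-isolated vertex contributes $\sum_{e\ni v}w_e/d_v=1$ to $\Phi$, so $\Phi\le m_t/k+n$. Thus in every step, whatever the random choices,
$$m_{t+1}\le\gamma(m_t+kn)+1.$$
Since $\gamma^T\le2$, $T=O(\log^2n)$ and $k=O(\log^5n)$, it follows that
$$m_t\le2\bigl(km+T(kn+1)\bigr)=O(m\log^7n).$$

Each step of the construction consists of sorting edges by endpoints, computing sums, maxima and prefix sums, and drawing independent samples by binary search. This takes $O(m\log^9n)$ work and $O(\log^2n)$ depth per step. The whole chain therefore costs $O(m\log^{11}n)$ work and $O(\log^4n)$ depth. Connected components take $O(m\log n)$ work and $O(\log n)$ depth [15].

To apply $Z$ to a vector $q_0$, compute $q_{t+1}=P_t^\top q_t$ for increasing $t$. Then set $z_T=0$ and compute $z_t=D_t^+q_t+P_tz_{t+1}$ for decreasing $t$. The result is $z_0=Zq_0$. These $O(T)$ sparse matrix–vector products cost $O(m\log^9n)$ work and $O(\log^3n)$ depth. Multiplying by the number of Richardson steps gives the bounds in Theorem 1.

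**General SDD matrices.** We use Gremban's reduction [16]. Create vertices $i$ and $\bar i$ for each row of $A$, and add the following edges:

- for $i<j$ with $A_{ij}<0$, the edges $\{i,j\}$ and $\{\bar i,\bar j\}$, of weight $|A_{ij}|$;
- for $i<j$ with $A_{ij}>0$, the edges $\{i,\bar j\}$ and $\{\bar i,j\}$, of weight $A_{ij}$;
- the edge $\{i,\bar i\}$, of weight $\frac12\bigl(A_{ii}-\sum_{j\ne i}|A_{ij}|\bigr)$, when this is positive.

This graph has $2n$ vertices and at most $m$ edges. Its Laplacian satisfies $LU=UA$, where $U$ is the isometry $Ux=(x,-x)/\sqrt2$. Consequently $L^+U=UA^+$ and $\|Ux\|_L=\|x\|_A$. Also, $UU^\top$ is an orthogonal projection commuting with $L$, so $\|U^\top z\|_A=\|UU^\top z\|_L\le\|z\|_L$ for every $z$.

Run the Laplacian solver with right-hand side $Ub$ to obtain $\tilde z$, and return $\tilde x=U^\top\tilde z$. With probability at least $1-n^{-c}$,
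$$\|\tilde x-A^+b\|_A=\|U^\top(\tilde z-L^+Ub)\|_A\le\|\tilde z-L^+Ub\|_L\le\varepsilon\|L^+Ub\|_L=\varepsilon\|A^+b\|_A.\qquad\blacksquare$$
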